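\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Marstrand projection theorem for affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Marstrand projection theorem, affine Grassmannian, exceptional set estimate, Furstenberg set}
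\subjclass[2020]{28A75, 28A78}

\begin{abstract}
Let $0\le l<k<n$, and let $\bA$ be an $a$-dimensional family of $l$-planes in $\R^n$. We find the best lower bound for the dimension of the projection of $\bA$ to almost every $k$-dimensional subspace. The answer is the formula conjectured by Gan, who proved the case $l=1$. We also find the threshold for positive Hausdorff measure, and we prove an exceptional set estimate for all $l,k,n$. For $l=0$ this estimate is sharp and proves a conjecture of Cholak, Cs\"ornyei, Lutz, Lutz, Mayordomo and Stull. The same argument gives the sharp bound for Furstenberg sets of $k$-planes in $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $0\le l<k<n$ are integers, and
\[ m=l+1,\qquad c=n-k,\qquad r=k-l. \]
We write $G(k,n)$ for the Grassmannian of $k$-dimensional subspaces of $\R^n$, $A(l,n)$ for the manifold of affine $l$-planes in $\R^n$, and $A(l,V)$ for the $l$-planes inside $V\in G(k,n)$. Their dimensions are $kc$, $m(n-l)$ and $mr$. With $P_V$ the orthogonal projection onto $V$, the projection of a family $\bA\subset A(l,n)$ is
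\[ \pi_V(\bA):=\{P_V(L): L\in\bA,\ \dim P_V(L)=l\}\subset A(l,V). \]
The family $\bA$ is always analytic (for example Borel), and $\dim$ is Hausdorff dimension.

When $l=0$, the theorem of Marstrand \cite{Mar} and Mattila \cite{Mat} says that for almost every $V$ the projection has dimension $\min\{\dim\bA,k\}$, and has positive measure if $\dim \bA>k$. Gan \cite{Gan} observed that for $l\ge1$ the analogous guess $\min\{\dim\bA,mr\}$ is wrong, because planes through a common point project to planes through a common point. He studied the following quantity.

\begin{definition}
For $0<a<\dim A(l,n)$, let
\[ S(a):=\inf_{\bA\subset A(l,n),\ \dim\bA=a}\ \esssup_{V\in G(k,n)}\dim\pi_V(\bA). \]
\end{definition}

The main theorem of \cite{Gan} computes $S(a)$ for $l=1$. For general $l$, Section 6 of that paper conjectures a formula, gives examples for the upper bound, and announces without proof the lower bound in the cases $j=0$ and $j=l$ below. We prove the formula in all cases.

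\begin{theorem}\label{main}
For $j=0,1,\dots,l$,
\begin{align*}
S(a)&=a-j(n-k), && a\in[\,j(n-l),\ j(n-l)+k-l\,],\\
S(a)&=(j+1)(k-l), && a\in[\,j(n-l)+k-l,\ (j+1)(n-l)\,].
\end{align*}
\end{theorem}

\begin{remark}\label{convention}
The conjecture in \cite{Gan} also counts the images $P_V(L)$ of dimension less than $l$. This can only help the lower bound. If $k\ge 2l$, which includes every case with $l=1$, it does not affect the upper bound either, so the conjecture holds exactly as printed. If $k<2l$, then $A(l-1,V)$ has larger dimension than $A(l,V)$, and the printed version can fail for this reason (Remark \ref{degenerate}). This is why we leave those images out.
\end{remark}

Theorem \ref{main} follows from two propositions. The second one also extends the positive measure half of Marstrand's theorem.

\begin{proposition}\label{upper}
If $a\in[j(n-l),(j+1)(n-l)]$, then $S(a)\le\min\{a-jc,(j+1)r\}$.
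\end{proposition}

\begin{proposition}\label{lower}
Let $0\le j\le l$ and $0<s\le (j+1)r$. If $\dim\bA>s+jc$, then $\cH^s(\pi_V(\bA))>0$ for almost every $V\in G(k,n)$.
\end{proposition}

The upper bound comes from the examples of \cite{Gan}, which we recall.

\begin{proof}[Proof of Proposition \ref{upper}]
Write $a=j(n-l)+b$ and take a compact $A_0\subset\R^{n-l}$ of dimension $b$. Let $\bA$ consist of the planes
\[ \{(x,\,w_0+x_1w_1+\dots+x_jw_j):x\in\R^l\},\qquad w_0\in A_0,\quad w_1,\dots,w_j\in\R^{n-l}. \]
Then $\dim\bA=a$. Let $F$ be the span of the last $l-j$ coordinate directions of $\R^l$. We may assume that $P_V$ is injective on $F$, since otherwise $\pi_V(\bA)$ is empty. Each member of $\pi_V(\bA)$ is then a $j$-plane in the $(j+r)$-dimensional space $V/P_V(F)$, and it passes through the image of a point of $A_0$. So $\pi_V(\bA)$ lies in a manifold of dimension $(j+1)r$, and also in a smooth image of $A_0\times G(j,j+r)$, which has dimension at most $b+jr=a-jc$.

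For the images whose dimension drops by $i\ge1$, and almost every $V$, the two counts become $(j-i+1)(r+i)$ and $b+(j-i)(r+i)$. These are no larger if $r\ge l$, as claimed in Remark \ref{convention}.
\end{proof}

Taking $\cH^b(A_0)=0$ in this example shows that the strict inequality in Proposition \ref{lower} is needed.

We turn to exceptional sets. Call $V$ \emph{transverse} to $\bA$ if the planes $L\in\bA$ with $\dim P_V(L)=l$ form a set of dimension $\dim\bA$. Define
\[ E_s(\bA):=\{V\in G(k,n): V\text{ is transverse to }\bA,\ \dim\pi_V(\bA)<s\}. \]
When $l=0$ every $V$ is transverse. In general the other $V$ form a set of codimension at least $r+1$. Indeed, choose planes $L_i$ all of whose neighbourhoods meet $\bA$ in dimension greater than $\dim \bA-1/i$. A non-transverse $V$ must lower the dimension of some $L_i$.

\begin{theorem}\label{exthm}
Let $\dim\bA=a$. Fix integers $0\le j\le l$, $0\le u<c$ and $1\le q\le r$, and put $a'=a-jc-u(m-j)$. If $0<s\le\min\{a',(j+1)q\}$, then
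\begin{equation}\label{exc}
\dim E_s(\bA)\le k(n-k)-(u+1)(r-q+1)+\max\{0,\ 2s-a'-(j+1)q+1\}.
\end{equation}
\end{theorem}

\begin{remark}
If $a=j(n-l)+b$ with $0\le b\le n-l$, the choice $u=0$, $q=r$ shows that $E_{S(a)}(\bA)$ has codimension at least $\min\{1,|b-r|\}$.

For $l=1$, \cite[Theorem 6]{Gan} gives the codimensions $r-s$ and $a-c-s$, in analogy with Kaufman \cite{Kau} and Falconer \cite{Fal}. The choices $(j,u,q)=(0,0,\lceil s\rceil)$ and $(1,\lfloor a-c-s\rfloor,r)$, where they are allowed, strictly improve both throughout the range $s<\min\{a,2r\}$ of that theorem.
\end{remark}

Let $T(a,s)$ be the supremum of $\dim E_s(\bA)$ over all $\bA$ of dimension $a$. For $l=0$, Ren and Wang \cite{RW}, building on Orponen and Shmerkin \cite{OS}, found $T(a,s)$ when $n=2$. Cholak et al.\ \cite[Theorem 1.4]{CCLLMS} proved the lower bound in the next formula, proved equality for $k=1$ and $k=n-1$, and conjectured equality for all $k$. Theorem \ref{exthm} with $j=0$ gives the missing upper bound.

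\begin{corollary}\label{points}
Let $l=0$ and $\max\{0,a-c\}<s\le\min\{a,k\}$. With $u=\lfloor a-s\rfloor$ and $q=\lceil s\rceil$,
\[ T(a,s)=k(n-k)-(u+1)(k-q+1)+\max\{0,\ 2s-a+u-q+1\}. \]
\end{corollary}

Families of parallel planes then show that \eqref{exc}, with $j=u=0$ and $q=\lceil s\rceil$, is sharp for every $l$ when $a-1<s\le\min\{a,r\}$. For $l\ge1$ it is not always sharp, and we do not determine $T(a,s)$ for all parameters. We do determine it in the first case.

\begin{theorem}\label{R3}
Let $(l,k,n)=(1,2,3)$ and $\max\{0,a-2\}<s\le S(a)$. Then
\[ T(a,s)=\begin{cases}1+\max\{0,2s-a\},& 0<a\le2,\\ 1,&2<a\le3,\\ \max\{0,2s-a\},&3<a<4.\end{cases} \]
\end{theorem}

\begin{remark}
The proof of Proposition \ref{lower} uses a form of the broad--narrow argument that Zahl \cite{Zahl} and Gan \cite{GanU} applied to unions of planes. In the broad case we use a convex potential from optimal transport, in place of the multilinear Kakeya inequality \cite{Guth}. Serre \cite{Serre} used such potentials to prove related determinant inequalities.

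Theorem \ref{exthm} is deduced from the planar theorem of \cite{RW}. Reductions to the plane by projecting and slicing appear in \cite{CCLLMS,CS,Nie}, and over prime fields in \cite{GanP}. The new point is that we project and slice only the \emph{fibres} of the incidence relation, after passing to a scale below which they satisfy a Frostman condition. Our bootstrapping arguments follow an idea of Orponen, Shmerkin and Wang \cite{OSW}.
\end{remark}

Section \ref{sec2} sets up coordinates and entropy. Section \ref{sec3} proves Proposition \ref{lower}, and with it Theorem \ref{main}; it uses neither entropy nor \cite{RW}. Section \ref{sec4} proves a discretized incidence estimate. Section \ref{sec5} deduces Theorems \ref{exthm} and \ref{R3} from it, and Section \ref{sec6} applies it to Furstenberg sets.

\section{Preliminary}\label{sec2}

\subsection{Coordinates on the affine Grassmannian}\label{coord}
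Write points of $\R^n$ as row vectors $(x,y,z)\in\R^l\times\R^c\times\R^r$, and put $\hat x=(1,x)\in\R^m$. We parametrize $l$-planes, $(l+c)$-planes and $c$-dimensional subspaces by matrices:
\begin{align*}
W&=(B,Z)\in\R^{m\times c}\times\R^{m\times r}, &&\{(x,\hat xB,\hat xZ):x\in\R^l\},\\
Y&=(C,Z')\in\R^{c\times r}\times\R^{m\times r}, &&\{(x,y,\hat xZ'-yC):x\in\R^l,\ y\in\R^c\},\\
K&=(K',K'')\in\R^{c\times l}\times\R^{c\times r}, &&\{(yK',y,-yK''):y\in\R^c\}.
\end{align*}
Let a bar denote deletion of the first row. The plane $Y$ contains $W$ and is parallel to $K$ exactly when
\begin{equation}\label{inc}
Z'=Z+BC,\qquad C=K''+K'\ov{Z'}.
\end{equation}
Suppose $\dim P_{V_0}(L_0)=l$. Choose affine coordinates in which $L_0$ is $W=0$ and $V_0^\perp$ is $K=0$. For $L$ near $L_0$ and $V$ near $V_0$, equations \eqref{inc} give the coordinates $Y(L,V)$ of $L+V^\perp$ as a smooth function of $(W,K)$. For fixed $V$, the correspondence between $L+V^\perp$ and $P_V(L)=(L+V^\perp)\cap V$ is a diffeomorphism, so we may measure projections in the coordinate $Y$. If $K'=0$, then $C=K''$ for every $W$, and the projection becomes the linear map
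\[ \pi_C(W):=Z+BC. \]

If $\bA$ is compact, then $\pi_V(\bA)$ is a countable union of compact sets that depend upper semicontinuously on $V$. Hence the conditions $\cH^s(\pi_V(\bA))=0$ and $\dim\pi_V(\bA)<s$ define Borel sets of $V$.

\subsection{Entropy at scale \texorpdfstring{$\de$}{delta}}
We package the usual pigeonholing so that the chain rule holds without error terms. This plays the role that Kolmogorov complexity has in \cite{LL}.

\begin{definition}
A \emph{model} is a sequence of probability spaces indexed by dyadic numbers $\de\to0$. A \emph{variable} $v$ is a random variable on each of these spaces that takes at most $\de^{-O(1)}$ values. It has \emph{entropy} $h(v)$ if it takes at most $\de^{-h(v)-o(1)}$ values, each with probability at most $\de^{h(v)-o(1)}$.
\end{definition}

To \emph{refine} a model is to pass to a subsequence and condition on events of probability $\de^{o(1)}$. This does not change an entropy that already exists. Any variable has an entropy after a refinement, by dyadic pigeonholing of the probabilities of its values. A diagonal argument handles countably many variables at once. We refine without comment, so that all variables and tuples below have entropies. We use five facts.

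\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item The number $h(v)$ is the limit of the Shannon entropy of $v$ divided by $\log(1/\de)$. So the chain rules and the usual inequalities hold for
\[ h(v\mid w)=h(v,w)-h(w),\qquad I(v;v'\mid w)=h(v\mid w)-h(v\mid v',w). \]
We say that $w$ \emph{determines} $v$ if $h(v\mid w)=0$. Note that if $I(v;w)=0$, then
\begin{equation}\label{indep}
h(v'\mid w)\ge I(v;v'\mid w)=I(v;v',w)\ge I(v;v').
\end{equation}

\item Let $X$ be a bounded random vector in $\R^d$ and $0\le t\le1$. Let $[X]_t$ be the dyadic cube containing $X$ with side in $(\de^t/2,\de^t]$. For $t'>t$, it leaves $O(\de^{-d(t'-t)})$ choices for $[X]_{t'}$. So the entropies exist for all $t$ once they exist for rational $t$, and they are continuous in $t$. At a given precision $t$, $X$ determines any Lipschitz function of $X$. When a vector $X$ is used as a variable, it means $[X]_1$.

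We say that $X$ is \emph{$\alpha$-Frostman over $w$} if $h([X]_t\mid w)\ge\alpha t$ for all $t\in[0,1]$. It is \emph{generic over $w$} if this holds with $\alpha=d$, or equivalently if $h(X\mid w)=d$.

\item Fix $\eta>0$, a variable $w$ and finitely many variables $v$. Call a value of $w$ \emph{typical} if it has probability at least $\de^{h(w)+\eta}$ and, for each $v$, is compatible with at most $\de^{-h(v\mid w)-\eta}$ values of $v$. By counting, the other values have total probability at most $\de^{\eta-o(1)}$. Given a typical value, each value of $v$ has conditional probability at most $\de^{h(v\mid w)-2\eta}$ for small $\de$. Letting $\eta\to0$ slowly and fixing a typical value gives a model whose entropies are the numbers $h(\cdot\mid w)$. So every result about models also holds over $w$.

\item If $v$ and $w$ are independent before a refinement, then $I(v;w)=0$ after it. This is because mutual information is at most the relative entropy with respect to any product measure. In particular, by taking a product with Lebesgue measure on a cube, we can adjoin a vector $\theta$ that is generic over all earlier variables. If $\theta$ is generic over $v$, then the entropy of a function of $(v,[\theta]_t)$ is the same over $[\theta]_t$ as over $\theta$.

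\item Replacing $\de$ by $\de^\tau$ turns a result about precisions in $[0,1]$ into one about $[0,\tau]$. To move it to $[t,t+\tau]$, fix $[X]_t$ and replace $X$ by $\de^{-t}(X-X^0)$, where $X^0$ is the corner of $[X]_t$.
\end{enumerate}

\section{The almost everywhere estimate}\label{sec3}

In this section $\cC$ is a unit cube in $\R^{c\times r}$, $\cL$ is Lebesgue measure on $\cC$, and $\mu$ is a Borel probability measure on $[0,1)^{m\times(c+r)}$. Implicit constants may depend on $\cC$ and on the dimensions.

\subsection{The broad case}

\begin{lemma}\label{broad}
Let $d=(c+m)r$ and $\Lambda\ge1$. There is a Borel set $\cB$ of pairs $(W,C)$ with $(\mu\times\cL)(\cB)\lesssim\Lambda^{-1}$ and the following property. Let $C\in\cC$, $z\in\R^{m\times r}$ and $0<\de\le1$. Suppose that $W^0,\dots,W^m\in[0,1)^{m\times(c+r)}$ satisfy $(W^i,C)\notin\cB$ and $|\pi_CW^i-z|\le\de$. Suppose also that there are columns $v_i$ of $B^i-B^0$ with $|\det(v_1,\dots,v_m)|\ge\lambda>0$. Then
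\[ \mu\{W:|\pi_CW-z|\le\de\}\lesssim_\lambda\Lambda^d\de^{mr}. \]
\end{lemma}

\begin{proof}
Let $\omega$ be the image of $\mu\times\cL$ under $(W,C)\mapsto(C,\pi_CW)$. It is a compactly supported probability measure on $\R^d$. By Brenier's theorem \cite{Bre}, there is a convex function on the open unit ball of $\R^d$ whose gradient carries normalized Lebesgue measure to $\omega$. Its Legendre transform $\phi$ is convex and $1$-Lipschitz on $\R^d$. The subdifferential $\partial\phi$ inverts that gradient, so
\begin{equation}\label{MA}
\omega(U)\lesssim|\partial\phi(U)|\quad\text{for every closed ball }U.
\end{equation}

For a $c\times r$ matrix unit $E$, the function $f(t)=\phi(C+tE,\pi_{C+tE}W)$ is convex and $O(1)$-Lipschitz. Hence $f''$ is a positive measure of mass $O(1)$. Put $(W,C)$ in $\cB$ if
\[ f(t)+f(-t)-2f(0)>\Lambda t^2\quad\text{for some $E$ and some $t>0$}. \]
The left side is at most $t\,f''([-t,t])$. The Hardy--Littlewood weak type inequality on each line parallel to $E$, and Fubini's theorem, give $(\mu\times\cL)(\cB)\lesssim\Lambda^{-1}$.

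Now let $y=(C,z)$. Subtract from $\phi$ a supporting affine function at $y$, obtaining $\psi\ge0$ with $\psi(y)=0$. Let $M(\rho)$ be the maximum of $\psi$ on the closed ball $U_\rho$ of radius $\rho$ about $y$. The points $y^i=(C,\pi_CW^i)$ lie in $U_\de$. Since $(W^i,C)\notin\cB$ and $\psi\ge0$,
\begin{equation}\label{second}
\psi\big(y^i\pm t(E,B^iE)\big)\le 2M(\de)+\Lambda t^2\quad\text{for all $i$, $E$ and $t>0$}.
\end{equation}
Among the vectors $(E,B^iE)$ there is a basis of $\R^d$ with determinant at least $\lambda^r$ in absolute value. To find it, take $(E,B^0E)$ for all $E$. For each $i\ge1$, add the $r$ vectors $(E,B^iE)$ for which $(B^i-B^0)E$ has $v_i$ as a column.

It follows that for some $t\lesssim_\lambda\de$, the convex hull of the points $y\pm t(E,B^iE)$ contains $U_{5\de}$. The convex hull of the points in \eqref{second} then contains $U_{4\de}$. Thus $M(4\de)\le2M(\de)+O_\lambda(\Lambda\de^2)$. Convexity and $\psi(y)=0$ give $M(\de)\le M(4\de)/4$, so $M(4\de)\lesssim_\lambda\Lambda\de^2$. Therefore $\partial\psi(U_{2\de})$ lies in a ball of radius $O_\lambda(\Lambda\de)$, and \eqref{MA} gives $\omega(U_{2\de})\lesssim_\lambda(\Lambda\de)^d$.

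Finally, if $|\pi_CW-z|\le\de$, then $(C',\pi_{C'}W)\in U_{2\de}$ for a set of $C'\in\cC$ of measure $\gtrsim\de^{cr}$. Dividing by $\de^{cr}$ gives the lemma.
\end{proof}

\subsection{The linear projections}

\begin{proposition}\label{linear}
Suppose $\mu(Q)\lesssim\rho^a$ for all cubes $Q$ of side $\rho$. Let $0\le j<m$, $0<s\le(j+1)r$ and $a>s+jc$. Then $(\pi_C)_*\mu\ll\cH^s$ for almost every $C\in\cC$.
\end{proposition}

\begin{proof}
Let $d=(c+j+1)r$, and choose $\e>0$ so that $\beta=jc+\e$ satisfies $s+\beta+d\e\le a$. Fix $\Lambda\ge1$.

Let $Q$ be a dyadic cube of side $\rho\le1$ with $\mu(Q)>0$, and let $J$ be a set of $j+1$ rows. Rescale $\mu|_Q/\mu(Q)$ to the unit cube and keep only the rows in $J$. Apply Lemma \ref{broad} to this measure with the parameter $\Lambda\rho^{-\e}$, and pull the set $\cB$ back to $Q\times\cC$. Let $\Omega_\Lambda$ be the set of pairs that lie in none of these sets and in no $Q\times\cC$ with $\mu(Q)=0$. Its complement has measure $\lesssim\sum_\rho\rho^\e\Lambda^{-1}\lesssim\Lambda^{-1}$.

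Fix $C$, $z$ and a dyadic $\de\le1$, and let
\[ F=\{W:(W,C)\in\Omega_\Lambda,\ |\pi_CW-z|\le\de\}. \]
We claim that $\mu(F)\lesssim\Lambda^d\de^s$. Assume $\mu(F)>0$. Choose a dyadic cube $Q$ of side $\rho\in[\de,1]$ that maximizes $\rho^{-\beta}\mu(F\cap Q)$. Then
\begin{equation}\label{narrow}
\mu(F)\le\rho^{-\beta}\mu(F\cap Q).
\end{equation}
Let $\lambda$ be a small dyadic constant. If $\lambda\rho<\de$, then $\mu(F)\lesssim\rho^{a-\beta}\lesssim\de^s$. So assume $\lambda\rho\ge\de$, and fix $W^0\in F\cap Q$.

Suppose that all columns of all $B-B^0$, for $W\in F\cap Q$, lie within $\lambda\rho$ of one $j$-dimensional subspace of $\R^m$. On $F$ the matrix $Z$ is within $\de$ of $z-BC$. So $F\cap Q$ is covered by $O(\lambda^{-jc})$ dyadic cubes of side $\lambda\rho$. By the choice of $Q$, each carries at most $\lambda^\beta\mu(F\cap Q)$ of its mass. This is impossible for small $\lambda$, since $\beta>jc$.

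We can therefore choose, one after another, $W^1,\dots,W^{j+1}\in F\cap Q$ and columns $v_i$ of $B^i-B^0$ with $|v_1\wedge\dots\wedge v_{j+1}|\ge(\lambda\rho)^{j+1}$. By the Cauchy--Binet formula, the minor on some set $J$ of rows has size $\gtrsim(\lambda\rho)^{j+1}$. Since $\pi_C$ is linear and acts on each row separately, Lemma \ref{broad} applies to $(Q,J)$ at scale $\de/\rho$. It gives
\[ \mu(F\cap Q)\lesssim\mu(Q)(\Lambda\rho^{-\e})^d(\de/\rho)^{(j+1)r}\lesssim\Lambda^d\rho^{a-d\e-s}\de^s\le\Lambda^d\rho^\beta\de^s. \]
With \eqref{narrow}, this proves the claim.

So $\pi_C$ maps the restriction of $\mu$ to $\{W:(W,C)\in\Omega_\Lambda\}$ to a measure that vanishes on $\cH^s$-null sets. For almost every $C$, these sets with $\Lambda=1,2,\dots$ cover $\mu$-almost every $W$.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
By Frostman's lemma, we may assume that $\bA$ is compact and carries a Frostman measure $\mu$ with exponent $a>s+jc$. A uniformly random $V^\perp$ is obtained by choosing a uniformly random $H\in G(n-l,n)$, and then a uniformly random $c$-dimensional subspace of $H$. For almost every $H$, the direction of $\mu$-almost every $L$ is complementary to $H$.

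Fix such an $H$, and take coordinates as in Section \ref{coord} with $H=\{x=0\}$. A part of $\mu$ of positive mass lies in a unit cube of the coordinate $W$, and we may translate this cube. Almost every $c$-dimensional subspace of $H$ has the form $K=(0,C)$. By Proposition \ref{linear}, $\cH^s(\pi_V(\bA))>0$ for almost every $V^\perp\subset H$. Fubini's theorem finishes the proof. \qed

\begin{remark}\label{degenerate}
Let $(l,k,n)=(2,3,4)$ and $\dim\bA=a>5$. Theorem \ref{main} gives the value $3$, but the degenerate images are larger than this. Write the planes as $\{(x,w_0+x_1w_1+x_2w_2)\}$ with $w_i\in\R^2$. Fix $3<s<a-2$ and a compactly supported measure $\mu$ on $\bA$ with finite $(s+2)$-energy. Since $0<4-s<1$,
\[ \int_0^1\!\!\int_{\R^6}|\hat\mu(\xi)|^2\,|(\xi_0,\xi_2-t\xi_1)|^{s-4}\,d\xi\,dt\lesssim\int_{\R^6}|\hat\mu(\xi)|^2|\xi|^{s-4}\,d\xi<\infty. \]
Apply Plancherel's theorem in the variable $w=w_1+tw_2$. For almost every $t$, it shows that $\mu$ disintegrates with respect to $dw$ into slices of finite $s$-energy. The planes in a slice contain the direction $(1,t,w)$. On such planes, projection to $V=(1,t,w)^\perp$ is a diffeomorphism onto $A(1,V)$. So for a set of $V$ of positive measure, the degenerate images have dimension at least $s>3$.
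\end{remark}

\section{Discretized incidence estimate}\label{sec4}

A \emph{flag of type $(m,c,r)$} in a model is a pair of bounded random elements $W=(B,Z)$ and $Y=(C,Z')$, of the sizes in Section \ref{coord}, with $Z'=Z+BC$. In this section $m,c,r$ are arbitrary positive integers. Our goal is the following estimate.

\begin{theorem}\label{dis}
Let $(W,Y)$ be a flag of type $(m,c,r)$. Fix integers $0\le j<m$, $0\le u<c$, $1\le q\le r$, and a number $0<\sigma_0\le1$. Suppose that $W$ is $a$-Frostman and that $C$ is $\sigma$-Frostman over $W$, where
\[ \sigma=cr-(u+1)(r-q+1)+\sigma_0. \]
With $a'=a-jc-u(m-j)$,
\[ I(W;Y)\ge\Phi:=\min\Big\{a',\ (j+1)q,\ \frac{a'+(j+1)q-1+\sigma_0}{2}\Big\}. \]
\end{theorem}

\subsection{The planar case}
A family of dyadic $\de$-squares is a \emph{$(\de,\alpha,\Lambda)$-set} if every ball of radius $\rho\in[\de,1]$ meets at most a fraction $\Lambda\rho^\alpha$ of them. A \emph{dyadic $\de$-tube} is the union of the lines whose slope and intercept lie in a dyadic $\de$-square, with slope in $[-1,1]$. Families of tubes are measured through these squares.

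\begin{theorem}[Ren--Wang {\cite[Theorem 4.1]{RW}}]\label{RWthm}
Let $0<\sigma\le1$, $0<a\le2$ and $\e>0$. There is $\eta>0$ such that the following holds for small $\de$. Let $\cP$ be a nonempty $(\de,a,\de^{-\eta})$-set of squares in $[0,1]^2$. For each $p\in\cP$, let $\cT(p)$ be a $(\de,\sigma,\de^{-\eta})$-set of $M$ tubes that meet $p$. Then
\[ \#\bigcup_{p\in\cP}\cT(p)\gtrsim_\e\de^{-\min\{a,(a+\sigma)/2,1\}+\e}M. \]
\end{theorem}

\begin{lemma}\label{planar}
Let $(W,Y)$ be a flag of type $(1,1,1)$ in which $C$ is $\sigma$-Frostman over $W$, with $\sigma>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $W$ is $a$-Frostman, $a>0$, then $I(W;Y)\ge\min\{a,(a+\sigma)/2,1\}$.
\item If $B$ is $\beta$-Frostman over $Y$, $\beta>0$, then $I(W;Y)\ge\min\{\beta+\sigma,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After an affine change of coordinates, $W\in[0,1)^2$ and $|C|<1$. Regard the values of $[W]_1$ as squares, and the values of $[Y]_1$ as tubes made of the lines $Z=Z'-CB$. Fix a small $\eta$. Let $\cP$ be the set of typical values of $W$ in (E3), for the variables $Y$ and $[C]_t$ with $t\in\eta\mathbb Z\cap[0,1]$. These squares have total probability $1-o(1)$, and each has probability $\de^{h(W)+O(\eta)}$. A square of side $\de^t$ has probability at most $\de^{at-o(1)}$. So $\cP$ is a $(\de,a,\de^{-O(\eta)})$-set.

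For $p\in\cP$, keep the tubes of conditional probability at least $\de^{h(Y\mid W)+2\eta}$. They carry most of the conditional probability, so there are at least $M=\lceil\de^{-h(Y\mid W)+3\eta}\rceil$ of them. At most $\de^{\sigma t-O(\eta)}M$ of them have slope in a given interval of length $\de^t$. Take any $M$ of them as $\cT(p)$. There are at most $\de^{-h(Y)-o(1)}$ tubes in all, so Theorem \ref{RWthm} gives (i) as $\e,\eta\to0$.

(ii) Let $\gamma=\inf_{0<t\le1}t^{-1}I([W]_t;[Y]_t)$. Then
\[ h([W]_t)=I([W]_t;[Y]_t)+h([W]_t\mid[Y]_t)\ge(\gamma+\beta)t. \]
Part (i) at every scale $\de^t$ gives $\gamma\ge\min\{\gamma+\beta,(\gamma+\beta+\sigma)/2,1\}$. Hence $\gamma\ge\min\{\beta+\sigma,1\}$.
\end{proof}

\subsection{Two reductions}
A random matrix with one marked entry is \emph{$\gamma$-saturated over $w$} if two conditions hold. The unmarked entries are jointly generic over $w$, and the marked entry is $\gamma$-Frostman over $w$ together with the unmarked entries.

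\begin{lemma}\label{chain}
Let $(W,Y)$ be a flag of type $(m,c,r)$, let $0\le u<c$, and let $\beta_0,\sigma_0\in(0,1]$. Suppose that the first $u+1$ columns of $B$ are $\beta_0$-saturated over $Y$, with $B_{m,u+1}$ marked. Suppose that the last $c-u$ rows of $C$ are $\sigma_0$-saturated over $W$, with $C_{u+1,r}$ marked. Then
\[ I(W;Y)\ge mr-1+\min\{\beta_0+\sigma_0,1\}. \]
\end{lemma}

\begin{proof}
Let $w$ be the first $u$ columns of $B$, and $w'$ the last $c-u-1$ rows of $C$. For $i\le m$ and $p\le r$, put $x_i=B_{i,u+1}$, $y_p=C_{u+1,p}$ and
\[ z_{ip}=Z_{ip}+\sum_{\alpha>u+1}B_{i\alpha}C_{\alpha p},\qquad z'_{ip}=Z'_{ip}-\sum_{\alpha\le u}B_{i\alpha}C_{\alpha p}. \]
Then $z'_{ip}=z_{ip}+x_iy_p$. The vector $P^i=(x_i,(z_{ip})_p)$ is determined by $(W,w')$, and $Q^p=(y_p,(z'_{ip})_i)$ is determined by $(Y,w)$. Since $W$ determines $w$ and $Y$ determines $w'$, the chain rule gives
\[ I(W;Y)\ge I(W;Y\mid w,w')\ge\sum_{i,p}I(P^i;Q^p\mid v_{ip})\ge\sum_{i,p}I\big((x_i,z_{ip});(y_p,z'_{ip})\mid v_{ip}\big), \]
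where $v_{ip}=(w,w',P^{<i},Q^{<p})$.

Each term on the right involves a flag of type $(1,1,1)$. The variables $v_{ip}$ and $(y_p,z'_{ip})$ are determined by $(Y,w,x_{<i})$. So over them $x_i$ is $1$-Frostman if $i<m$, and $\beta_0$-Frostman if $i=m$. Likewise $v_{ip}$ and $(x_i,z_{ip})$ are determined by $(W,w',y_{<p})$. Over them $y_p$ is $1$-Frostman if $p<r$, and $\sigma_0$-Frostman if $p=r$. Apply Lemma \ref{planar}(ii) over $v_{ip}$. The term with $(i,p)=(m,r)$ is at least $\min\{\beta_0+\sigma_0,1\}$, and every other term is at least $1$.
\end{proof}

The next lemma supplies the Frostman condition on $B$ over $Y$.

\begin{lemma}\label{zoom}
Let $(W,Y)$ be a flag and $\beta>0$. Let $t_0\in[0,1]$ minimize $h([W]_t\mid Y)-\beta t$. Then $h([W]_{t_0}\mid Y)\le\beta t_0$. If $t_0<1$, let $(B^0,Z^0)$ be the corner of $[W]_{t_0}$, and set
\[ W^*=(B^*,Z^*)=\de^{-t_0}(B-B^0,Z-Z^0),\qquad Y^*=\big(C,\ \de^{-t_0}(Z'-Z^0-B^0C)\big). \]
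Fix $[W]_{t_0}$ and replace $\de$ by $\de^{1-t_0}$. In the new model, $(W^*,Y^*)$ is a flag, $B^*$ is $\beta$-Frostman over $Y^*$, and $C$ has over $W^*$ any Frostman exponent that it had over $W$. The mutual information $I^*$ of the new model satisfies
\[ I(W;Y\mid[W]_{t_0})\ge(1-t_0)\,I^*(W^*;Y^*). \]
\end{lemma}

\begin{proof}
The first claim follows by comparing $t_0$ with $0$. Given $[W]_{t_0}$, the variables $W$ and $Y$ determine $W^*$ and $Y^*$ to precision $1-t_0$. This gives the last two claims. Since $Z=Z'-BC$, for $t\ge t_0$ we have
\[ h([B]_t\mid Y,[W]_{t_0})=h([W]_t\mid Y)-h([W]_{t_0}\mid Y)\ge\beta(t-t_0). \]
This gives the claim about $B^*$.
\end{proof}

\subsection{Projections and slices of matrices}
We now show that a Frostman matrix has a saturated block in generic coordinates.

\begin{proposition}\label{block}
Let $X$ be a bounded $a$-Frostman random $m\times N$ matrix. Let $g$ be upper unitriangular of size $m$, and $g'$ lower unitriangular of size $N$, with free entries $\theta$ that are bounded and generic over $X$. For $0\le j<m$ and $0\le u<N$, let $R$ be the upper left $(j+1)\times(u+1)$ block of $gXg'$. Put
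\[ D=(j+1)(u+1),\qquad\kappa=j(N-u-1)+u(m-j-1). \]
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ is $\min\{a-\kappa,D\}$-Frostman over $\theta$.
\item If $a\ge\kappa+D$, then $R$ is generic over $\theta$, and $X$ is $(a-D)$-Frostman over $(R,\theta)$.
\item If $a\ge jN+u(m-j)+\gamma$ with $0<\gamma\le1$, then $R$ is $\gamma$-saturated over $\theta$, with its lower right entry marked.
\end{enumerate}
\end{proposition}

We prove this together with the following lemma.

\begin{lemma}\label{step}
Let $(W,Y)$ be a flag of type $(m,1,r)$ with $C$ generic over $W$. Let $g$ be bounded and upper unitriangular of size $m$, with free entries generic over $(W,C)$. Let $\Theta$ be its first $j+1$ rows, where $0\le j<m$. If $h(W\mid Y)>j$, then for some $t_0<1$,
\[ h(\Theta Z'\mid[W]_{t_0},C,g)\ge(j+1)r(1-t_0). \]
\end{lemma}

The two proofs are used in the following order, so there is no circularity. Lemma \ref{step} for $m=1$ needs Proposition \ref{block} only for $1\times1$ matrices, where it is trivial. Proposition \ref{block} for a single row or column needs Lemma \ref{step} only for $m=1$. Lemma \ref{step} in general needs Proposition \ref{block} only for a single column. Proposition \ref{block} in general then follows.

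\begin{proof}[Proof of Lemma \ref{step}]
Choose $\beta=j+\beta_0<h(W\mid Y)$ with $0<\beta_0\le1$, and apply Lemma \ref{zoom}. The function minimized there is $0$ at $t=0$ and positive at $t=1$, so $t_0<1$. Work in the new model. By Proposition \ref{block}(iii) for the column $B^*$, the column $\Theta B^*$ is $\beta_0$-saturated over $(Y^*,g)$. The row $C$ is generic, hence $1$-saturated, over $(W^*,g)$. Lemma \ref{chain}, applied over $g$, shows that the flag formed by $\Theta W^*$ and $(C,\Theta\pi_CW^*)$ has mutual information at least $(j+1)r$.

In the original model, $I(W;C,g)=0$. So by \eqref{indep},
\[ h(\Theta Z'\mid[W]_{t_0},C,g)\ge I(W;\Theta Z',C,g\mid[W]_{t_0})\ge(j+1)r(1-t_0). \qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
\emph{Step 1.} We show, without any Frostman assumption, that
\begin{equation}\label{profile}
h(R\mid\theta)\ge\min_{0\le t\le1}\big\{h([X]_t)-\kappa t+D(1-t)\big\}.
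\end{equation}
Let $t_1$ be the least $t$ with $h(R\mid\theta)=h([R]_t\mid\theta)+D(1-t)$. It suffices to prove $h([R]_{t_1}\mid\theta)\ge h([X]_{t_1})-\kappa t_1$. This is trivial if $t_1=0$. Otherwise we rescale so that $t_1=1$, and then
\begin{equation}\label{notfull}
h(R\mid[R]_t,\theta)<D(1-t)\quad\text{for all }t<1.
\end{equation}

Factor $g'=g_N\cdots g_2$, where right multiplication by $g_i$ adds multiples of the $i$-th column to the earlier columns. The coefficients of the $g_i$ are the free entries of $g'^{-1}$, up to sign. Inversion is a polynomial bijection of the unitriangular matrices, so these coefficients are generic too. Let $X^{(i)}$ be the first $i$ columns of $Xg_N\cdots g_{i+1}$. If we write $X^{(i)}=(Z,B)$ with $B$ the last column, then $X^{(i-1)}=Z+BC$, where $C$ is the row of coefficients of $g_i$.

For $i\ge u+2$ we claim that
\begin{equation}\label{loss}
h(X^{(i)}\mid\theta)-h(X^{(i-1)}\mid\theta)\le j.
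\end{equation}
If not, apply Lemma \ref{step} over the coefficients of the other factors of $g'$. It shows that $\Theta X^{(i-1)}$ has the largest possible entropy, $1-t_0$ per entry, over $([X^{(i)}]_{t_0},\theta)$. After multiplication by a unitriangular matrix determined by $\theta$, the first $u+1$ columns of $\Theta X^{(i-1)}$ become $R$. So $h(R\mid[X^{(i)}]_{t_0},\theta)\ge D(1-t_0)$. Since $([X^{(i)}]_{t_0},\theta)$ determines $[R]_{t_0}$, this contradicts \eqref{notfull}.

Next transpose $X^{(u+1)}$, factor $g^T$ in the same way, and remove the last $m-j-1$ rows of $X^{(u+1)}$ one at a time. The transposed matrices have $u+1$ rows. Use Lemma \ref{step} with $u$ in place of $j$ and with a newly adjoined generic matrix, so that $\Theta$ is invertible. As before, \eqref{notfull} shows that each step loses at most $u$. The final matrix differs from $R$ by unitriangular row and column operations determined by $\theta$. The total loss is at most $\kappa$, which proves \eqref{profile}.

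\emph{Step 2.} Applying \eqref{profile} at each scale $\de^t$ gives (i). Applying it on $[t,1]$ over $[X]_t$, and adding $h([X]_t)$, gives
\[ h([X]_t,R\mid\theta)\ge\min_{t\le t'\le1}\{at'-\kappa(t'-t)+D(1-t')\}. \]
If $a\ge\kappa+D$, the right side is $D+(a-D)t$. Since $h(R\mid\theta)\le D$, this proves (ii).

\emph{Step 3.} We have $jN+u(m-j)=\kappa+D-1$. So in (iii), $R$ is $(D-1+\gamma)$-Frostman over $\theta$, by (i). Let $g_\circ$ and $g'_\circ$ be the upper left corners of $g$ and $g'$, of sizes $j+1$ and $u+1$. Write $g=\operatorname{diag}(g_\circ,I)\,\tilde g$ and $g'=\tilde g'\operatorname{diag}(g'_\circ,I)$. Then $R=g_\circ\tilde Rg'_\circ$, where $\tilde R$ depends only on $(X,\tilde g,\tilde g')$, and $(g_\circ,g'_\circ)$ is generic over these. Working over $(\tilde g,\tilde g')$, we may thus assume that $X$ has the same size as $R$ and that $a=D-1+\gamma$.

Let $R^-$ be the first $u$ columns of $R$, and let $x$ be the last column of $X$. The last column of $R$ is $gx$. If $u\ge1$, apply (ii) to the block $R^-$, for which $\kappa=j$. It shows that $R^-$ is generic over $\theta$, and that $x$ is $(j+\gamma)$-Frostman over $(R^-,\theta)$. If $u=0$ this is our assumption.

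Put $w=(g^{-1}R^-,g')$, a function of $(X,g')$. Then $x$ is $(j+\gamma)$-Frostman over $w$, and $g$ is generic over $(x,w)$. If $j\ge1$, apply (ii) over $w$ to $x$ and the first $j$ entries of $gx$, for which $\kappa=0$. These entries are generic over $(w,g)$, and the last entry is $\gamma$-Frostman over them and $(w,g)$. If $j=0$ there is nothing more to prove. This gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{dis}}
Let $0<\beta_0\le1$, and apply Lemma \ref{zoom} with $\beta=jc+u(m-j)+\beta_0$. Then
\begin{equation}\label{coarse}
I([W]_{t_0};Y)=h([W]_{t_0})-h([W]_{t_0}\mid Y)\ge(a'-\beta_0)t_0.
\end{equation}
If $t_0<1$, pass to the flag $(W^*,Y^*)$ and drop the stars. Adjoin generic unitriangular matrices $g$ (upper, of size $m$), $g'$ (lower, of size $c$) and $g''$ (lower, of size $r$). Work over them, and replace
\[ (B,Z,C,Z')\quad\text{by}\quad(gBg',\ gZg'',\ g'^{-1}Cg'',\ gZ'g''). \]
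This gives a flag with the same mutual information.

By Proposition \ref{block}(iii), the upper left $(j+1)\times(u+1)$ block of the new $B$ is $\beta_0$-saturated over $Y$. For $C$, list the rows in reverse order, so that $g'^{-1}$ becomes upper unitriangular, and note that
\[ \sigma=(c-u-1)r+(q-1)(u+1)+\sigma_0. \]
The same proposition shows that the block formed by the last $c-u$ rows and first $q$ columns of the new $C$ is $\sigma_0$-saturated over $W$, with $C_{u+1,q}$ marked.

Keep only the first $j+1$ rows of $B,Z,Z'$ and the first $q$ columns of $C,Z,Z'$. This does not increase the mutual information, and Lemma \ref{chain} applies. Together with Lemma \ref{zoom}, \eqref{coarse} and the chain rule, it gives for the original flag
\[ I(W;Y)\ge\min\big\{a'-\beta_0,\ (j+1)q-1+\min\{\beta_0+\sigma_0,1\}\big\}. \]
If $a'>\Phi$, take $\beta_0=\min\{1,a'-\Phi\}$. If $a'=\Phi$, let $\beta_0\to0$. In both cases we obtain $I(W;Y)\ge\Phi$. \qed

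\section{Exceptional set estimate}\label{sec5}

\subsection{Discretization}\label{disc}
Suppose $\dim\bA=a$ and $\dim E_s(\bA)>e>0$. By countable stability, there is $s_1<s$ with $\dim E_{s_1}(\bA)>e$. Fix $0<a_1<a$ with $a-a_1<s-s_1$.

For each transverse $V$ there are balls $U\subset A(l,n)$ and $U'\ni V$, from fixed countable bases, such that $\dim(\bA\cap U)>a_1$ and the coordinates of Section \ref{coord} are valid near the closure of $U\times U'$. So we may fix one pair $(U,U')$ for which the corresponding $V\in E_{s_1}(\bA)$ still form a set of dimension greater than $e$. Frostman's lemma gives an $a_1$-Frostman probability measure $\mu$ on a compact set $\bA_0\subset\bA\cap U$. It also gives an $e$-Frostman probability measure $\nu$ on the Borel set $\{V\in U':\dim\pi_V(\bA_0)<s_1\}$. Choose $(L,V)$ according to $\mu\times\nu$, and let $W,K,Y$ be the coordinates of $L$, $V^\perp$ and $L+V^\perp$.

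For $\nu$-almost every $V$, the measure $\mu_V=Y(\cdot,V)_*\mu$ is carried by a set of dimension less than $s_1$. So, almost surely, $\mu_V([Y]_1)\ge\de^{s_1}$ for infinitely many dyadic $\de$. By the Borel--Cantelli lemma, this event has probability at least $(\log(1/\de))^{-2}$ for infinitely many $\de$. Conditioning on these events gives a model.

Moving $V$ by $\de$ moves every $Y(L,V)$ by $O(\de)$. So in this model each value of $[K]_1$ is compatible with $O(\de^{-s_1})$ values of $[Y]_1$. By (E4), $I(W;K)=0$, and \eqref{indep} gives
\begin{equation}\label{small}
I(W;Y)\le h(Y\mid K)\le s_1.
\end{equation}
Moreover $W$ is $a_1$-Frostman, and $K$ is $e$-Frostman over $W$. By \eqref{inc}, $(W,C,K')$ determines $K$ at each precision. Since $K'$ has $cl$ entries,
\begin{equation}\label{Cfrost}
C\text{ is $(e-cl)$-Frostman over }W.
\end{equation}

\subsection{Proof of Theorem \ref{exthm}}
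Put $\tau=(u+1)(r-q+1)$ and $\sigma_*=\max\{0,2s-a'-(j+1)q+1\}$. The hypothesis on $s$ gives $\sigma_*\le1$. If \eqref{exc} fails, we can take $e>kc-\tau+\sigma_*$ in Section \ref{disc}. Let $\sigma_0=\min\{1,e-kc+\tau\}$, so that $\sigma_0>0$ and $\sigma_0\ge\sigma_*$. By \eqref{Cfrost}, $C$ is $(cr-\tau+\sigma_0)$-Frostman over $W$.

With this $\sigma_0$ and the exponent $a$, the number $\Phi$ in Theorem \ref{dis} is at least $s$. Applying that theorem with the exponent $a_1$ gives $I(W;Y)\ge s-(a-a_1)>s_1$. This contradicts \eqref{small}. \qed

\subsection{Proof of Theorem \ref{R3}}
For $a\le2$, the upper bound is \eqref{exc} with $(j,u,q)=(0,0,1)$. Let $a>2$, and suppose that $\dim E_s(\bA)>e$ for some $e$ larger than the claimed value. Use the model of Section \ref{disc}, with $a_1>2$, and with $a_1>3$ if $a>3$. The direction $\ov W=(\ov B,\ov Z)$ is $b$-Frostman, where $b=a_1-2$. In both cases $\max\{b,e\}>1$.

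By \eqref{inc}, both $(\ov W,(C,\ov{Z'}))$ and $(K,(\ov{Z'},C))$ are flags of type $(1,1,1)$. Let $\alpha$ be the largest Frostman exponent of $C$ over $W$, and $\alpha'$ that of $\ov{Z'}$ over $K$. As in \eqref{Cfrost}, $\alpha\ge e-1$ and $\alpha'\ge b-1$, so one of them is positive. Since $I(W;K)=0$, Lemma \ref{planar}(i) at each scale and \eqref{indep} give
\[ \alpha\ge\min\Big\{e,\frac{e+\alpha'}2,1\Big\}\ \text{ if }\alpha'>0,\qquad\alpha'\ge\min\Big\{b,\frac{b+\alpha}2,1\Big\}\ \text{ if }\alpha>0. \]
So both are positive, and then $\min\{\alpha,\alpha'\}\ge\sigma_0:=\min\{b,e,1\}$. Theorem \ref{dis} with $(j,u,q)=(1,0,1)$ gives
\[ I(W;Y)\ge\min\{a_1-1,\ 2,\ (a_1+\sigma_0)/2\}. \]
If $a\le3$, then $\sigma_0=a_1-2$ and $s\le a-1$. If $a>3$, then $\sigma_0\ge2s-a$ and $s\le2$. Either way the right side is at least $s-(a-a_1)>s_1$, contradicting \eqref{small}.

For the lower bounds we use the planar examples in Corollary \ref{points}.
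\begin{itemize}[leftmargin=*]
\item For $a\le3$, take an $a$-dimensional family of horizontal lines, with directions in a short arc and with heights in a set of dimension $\max\{0,a-2\}$. Every $V$ with $V^\perp$ horizontal and outside that arc is exceptional. So $T(a,s)\ge1$.
\item For $a\le2$ and $2s>a$, take the vertical lines through a planar set of dimension $a$. Each exceptional direction of the planar set gives a one-parameter family of exceptional $V$. So $T(a,s)\ge1+2s-a$.
\item For $a>3$, take all non-horizontal lines through a set $A_0\subset\R^2\times\{0\}$ of dimension $a-2$. If $V^\perp$ is horizontal, then $\dim\pi_V(\bA)\le1+\dim P_V(A_0)$. So $T(a,s)\ge2(s-1)-(a-2)=2s-a$. \qed
\end{itemize}

\section{The Furstenberg set problem for \texorpdfstring{$A(k,n)$}{A(k,n)}}\label{sec6}

When $r=1$, a flag is a $k$-plane together with a point on it, and Theorem \ref{dis} becomes a Furstenberg estimate. The exponent below is the one that Gan \cite{GanP} found over prime fields. In $\R^n$ it was known for $n=2$ \cite{RW}, for unions of whole planes \cite{Zahl,GanU}, and for hyperplanes, by Cs\"ornyei and Stull \cite{CS} when $s>n-2$ and by Nie \cite{Nie} for all $s$. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} obtain stronger bounds under additional non-concentration hypotheses.

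\begin{theorem}\label{furst}
Let $F\subset\R^n$ and $\cV\subset A(k,n)$ satisfy $\dim\cV\ge a$ and $\dim(F\cap V)\ge s$ for all $V\in\cV$. Suppose
\[ s=d+\sigma_0,\qquad a=(k-d-1)(n-k)+(d+2)j+b, \]
with integers $0\le d<k$ and $0\le j<n-k$, and with $0<\sigma_0\le1$ and $0<b\le d+2$. Then
\[ \dim F\ge s+j+\min\Big\{b,\ \frac{b+\sigma_0}2,\ 1\Big\}, \]
and this is sharp.
\end{theorem}

In the remaining range $a\le(k-d-1)(n-k)$, all the planes can share a $(d+1)$-plane, so the trivial bound $s$ is sharp.

\begin{proof}
Decrease $b$ and $\sigma_0$ slightly, and use countable stability. We may then assume that the planes are graphs $\{(C,Z+BC):C\in\R^k\}$, whose parameters $W=(B,Z)$ form a bounded set of positive $\cH^a_\infty$ content. We may also assume that for each $W$, the $C$ in a fixed ball with $(C,Z+BC)\in F$ form a set of $\cH^s_\infty$ content $\gtrsim1$.

Let $f>\dim F$. Cover $F$ by arbitrarily small dyadic cubes, with at most $\de^{-f}$ cubes of each side $\de$. By subadditivity of content, there is a $\de$ such that both content bounds still hold, up to a factor $(\log(1/\de))^{-2}$, when we use only the part of $F$ covered by cubes of side $\de$.

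By \cite[Lemma 3.13]{FO}, a bounded set of $\cH^\alpha_\infty$ content $\lambda$ contains $\gtrsim\lambda\de^{-\alpha}$ points that are $\de$-separated, with $\lesssim(\rho/\de)^\alpha$ of them in each ball of radius $\rho\ge\de$. Choose $W$, and then $C$, uniformly from such sets, and let $Y=(C,Z+BC)$. This gives a model with a flag of type $(n-k,k,1)$. In it $h(Y)\le f$, $W$ is $a$-Frostman, and $C$ is $s$-Frostman over $W$. Apply Theorem \ref{dis} with $q=1$ and $u=k-d-1$, so that $a'=j+b$. We obtain
\[ f\ge h(Y\mid W)+I(W;Y)\ge s+j+\min\{b,(b+\sigma_0)/2,1\}. \]

For sharpness we use the product construction of \cite{GanP}. Write points as $(C,z)\in\R^k\times\R^{n-k}$. If $b\le2$, let $F_0$ be a set in the $(C_1,z_1)$-plane that is extremal for the planar problem with parameters $(\sigma_0,b)$; see \cite{RW}. If $b>2$, let $F_0$ be the product of a $\sigma_0$-dimensional set with $\R$. Define $F$ by requiring that $(C_1,z_1)\in F_0$, that $C_i=0$ for $i>d+1$, and that $z_i=0$ for $i>j+1$. Then $\dim F=\dim F_0+d+j$, which is the claimed bound.

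For the planes, let the last $k-d-1$ columns of $B$ be arbitrary. In the other $d+2$ columns of $W$, let rows $2,\dots,j+1$ be arbitrary and the later rows zero. If $b\le2$, let the first row describe a line of the planar example; if $b>2$, let it be arbitrary. This family has dimension at least $a$, and each of its planes meets $F$ in dimension at least $s$.
\end{proof}

\end{document}
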